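\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\ind}{\mathbf{1}}

\title{Tight Guarantees for Online Stochastic Load Balancing\\ on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with independent random sizes arrive one at a time and must be placed on $m$ machines of different speeds. The scheduler sees the distribution of a job on arrival, and learns its size only after placing it. For deterministic sizes, a constant competitive ratio for the makespan has been known since the 1990s. For random sizes, Eberle, Gupta, Megow, Moseley, and Zhou gave an algorithm that is $O(\log\log m)$-competitive against the best adaptive offline policy, and left open the gap between this bound and a constant.

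We close the gap: the optimal competitive ratio is $\Theta(\log\log m/\log\log\log m)$. The upper bound comes from a deterministic algorithm that adapts the layered moving knife, a technique of Seddighin and Seddighin for dividing chores fairly. The lower bound holds for randomized algorithms and two-point distributions, even against a non-adaptive benchmark.

We also determine the optimal ratio for the expected $\ell_q$ norm of the loads. For every $1\le q\le\infty$ it is $\Theta(\kappa/(1+\ln\kappa))$, where $\kappa=\min\{q,\log_2\log_2 m\}$.
\end{abstract}

\section{Introduction}
This paper is about assigning jobs of \textbf{uncertain size} to machines of unequal speed, without knowing which jobs come next. Online load balancing goes back to Graham~\cite{graham}, who showed that on identical machines the greedy rule keeps the makespan within twice the optimum. His rule never looks at the size of the job being placed, so uncertainty does not hurt it. On \emph{related} machines, which differ in speed, size matters: small jobs should go to slow machines, so that fast machines stay available for large ones. When each size is announced on arrival, a constant competitive ratio is still possible, both for the makespan~\cite{aspnes} and for every $\ell_q$ norm of the loads~\cite{im}. Often, however, only a distribution of the size is available.

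Let $s_1,\ldots,s_m$ be the speeds, and let $X_1,\ldots,X_n$ be the independent random sizes of the jobs. When job $j$ arrives, the algorithm learns the distribution of $X_j$, places the job irrevocably, and then observes $X_j$. If $A_i$ is the set of jobs placed on machine $i$, the expected makespan is
\[
\E\Big[\max_{i}\ \frac{1}{s_i}\sum_{j\in A_i}X_j\Big].
\]
The benchmark is the best \emph{adaptive offline policy}. Such a policy knows all distributions from the start and may handle the jobs in any order, but it too learns a size only after placing the job.

Eberle, Gupta, Megow, Moseley, and Zhou~\cite{eberle} studied this model. For unrelated machines they obtained the optimal competitive ratio $\Theta(\log m)$. For related machines they gave a constant-factor approximation offline and an $O(\log\log m)$-competitive algorithm online, and they posed closing the online gap as an open problem. To our knowledge their upper bound has not been improved, and the only known lower bounds are the constants inherited from deterministic sizes.

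We settle this problem, and also its analogue for the expected $\ell_q$ norm of the loads. The makespan is the case $q=\infty$.

\begin{table}[t]
\centering\small
\begin{minipage}[t]{0.58\textwidth}
\centering
\textbf{(A)}\par\smallskip
\begin{tabular}{lcc}
\toprule
& Lower bound & Upper bound\\
\midrule
Prior work & $e$~\cite{chenxiao} & $O(\log\log m)$~\cite{eberle}\\[3pt]
This paper & $\Omega\big(\frac{\log\log m}{\log\log\log m}\big)$ & $O\big(\frac{\log\log m}{\log\log\log m}\big)$\\[3pt]
& Theorem~\ref{thm:lower} & Theorem~\ref{thm:upper}\\
\bottomrule
\end{tabular}
\end{minipage}\hfill
\begin{minipage}[t]{0.40\textwidth}
\centering
\textbf{(B)}\par\smallskip
\begin{tabular}{lc}
\toprule
Sizes & Optimal ratio\\
\midrule
Deterministic & $\Theta(1)$~\cite{im}\\[3pt]
Random & $\Theta\big(\frac{\kappa}{1+\ln\kappa}\big)$\\[3pt]
& Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{minipage}
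\caption{Competitive ratios on related machines: (A) expected makespan; (B) expected $\ell_q$ norm, with $\kappa=\min\{q,\log_2\log_2m\}$.}
\end{table}

\medskip
\noindent\textbf{Theorem~\ref{thm:main}} [restated]. \textit{Let $m\ge4$, $1\le q\le\infty$, and $\kappa=\min\{q,\log_2\log_2m\}$. The optimal competitive ratio for the expected $\ell_q$ norm on $m$ related machines is $\Theta(\kappa/(1+\ln\kappa))$, for both deterministic and randomized algorithms. The hidden constants are absolute.}
\medskip

In particular, no algorithm has a constant competitive ratio for the makespan. The problem has three sources of difficulty: unequal speeds, online arrival, and random sizes. Any two of them allow a constant ratio~\cite{graham,aspnes,eberle}, but the three together do not.

Our algorithm builds on the \emph{layered moving knife} of Seddighin and Seddighin~\cite{seddighin}, which gives a constant approximation of the weighted maximin share for chores. They sort the agents from heaviest to lightest and split them into layers, each just heavy enough to weigh a constant fraction of all earlier layers together. Their analysis cuts the benchmark partition at the lightest agent of the next layer. On the heavy side of the cut, the total cost is comparable to the weight of the current layer. On the light side, every chore is small enough for the next layer.

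We make the same cut, with machines in place of agents. The obstacle is that a random job is not simply small or large for a layer. It has some \emph{risk} of being too large, and the risks taken in all layers add up. We therefore give each layer a price, which rises steeply with its expected load. For each job, a knife starts at the fastest layer. It advances as long as the job's risk in the next layer is at most the price of keeping the job in the current one. The cut shows that each layer can be charged for only a constant amount of the benchmark's work. This lets the prices rise faster than in the usual potential argument, and with $K$ layers we obtain the ratio $O(\log K/\log\log K)$. There are at most $1+\log_2m$ layers. Section~\ref{sec:knife} analyzes the algorithm given an estimate of the optimum, and Section~\ref{sec:online} removes the estimate.

The lower bound, in Section~\ref{sec:lower}, also rests on the fact that risks add up. Many groups of machines each receive a batch of jobs, and each batch can be moved to slower machines at a small risk. A few of the groups then receive another batch, a few of those receive a third, and so on. The benchmark moves only the batches that will be followed by another one. An online algorithm cannot tell which batches these are, and it cannot afford to move them all.

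\paragraph{A note on borrowed ideas.}
The layers and the cut come from~\cite{seddighin}. A closely related grouping of machines, called smoothing, was introduced earlier by Im, Kell, Panigrahi, and Shadloo~\cite{im}, who also use the weights $s_i^{q/(q-1)}$. Eberle \textit{et al.}~\cite{eberle} apply smoothing, choose a group from the distributions alone, and schedule greedily inside the group. We keep this two-level design, and Lemma~\ref{lem:restart} is their restart argument, extended to $\ell_q$ norms. They choose among the $K$ groups with an algorithm for arbitrary resources, which loses a factor $\log K$. Treating exceptionally large outcomes separately is due to Kleinberg, Rabani, and Tardos~\cite{krt}. Load-dependent prices and doubling are standard~\cite{aspnes,awerbuch}, and so are shrinking nested sets in lower bounds~\cite{anr}. What is new here is the rule that moves the knife, its analysis, and the hard instance.

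\section{Related Work}
For deterministic sizes on related machines, Aspnes \textit{et al.}~\cite{aspnes} gave an $8$-competitive algorithm for the makespan. Berman, Charikar, and Karpinski~\cite{bck} improved the ratio to $5.828$, and to $4.311$ with randomization. Chen and Xiao~\cite{chenxiao} recently improved the known bounds, and in particular raised the randomized lower bound to $e$. On unrelated machines the optimal ratio is $\Theta(\log m)$ for the makespan~\cite{aspnes,anr} and $\Theta(q)$ for the $\ell_q$ norm when $m$ is large~\cite{awerbuch}. Bar-Noy, Freund, and Naor~\cite{bfn} obtained constant ratios when each job may use a prefix of a linearly ordered set of servers. Our choice of a layer resembles their problem, except that a job may leave its prefix by drawing on a budget common to all layers.

Most work on random sizes is offline and compares one fixed assignment with another. In that setting, constant-factor approximations are known for the makespan on identical machines~\cite{krt} and on unrelated machines~\cite{gkns}, and for $\ell_q$ norms~\cite{molinaro}. Ibrahimpur and Swamy~\cite{is} treat general symmetric norms. A fixed assignment can be worse than an adaptive policy by a factor $\Omega(\log m/\log\log m)$, even on identical machines~\cite{gkns,eberle}. Hence an algorithm with our guarantee must use the sizes it observes.

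In fair division, constant approximations of the weighted maximin share for chores were found independently in~\cite{seddighin} and by Li, Wang, and Xing~\cite{lwx}. Both papers deal with deterministic offline instances.

\section{Preliminaries}
We write $[t]$ for $\{1,\ldots,t\}$. Machine $i\in[m]$ has speed $s_i>0$. The job sizes $X_j$ are independent and nonnegative, with finite means $\mu_j$. A job of mean zero can be placed anywhere, so we assume $\mu_j>0$. The \emph{load} of a machine is the total size of its jobs divided by its speed. The \emph{cost} of a schedule is the $\ell_q$ norm of its load vector. For $q=1$ it is optimal to use only a fastest machine, so we assume $1<q\le\infty$.

A \emph{policy} for a set $J$ of jobs knows all their distributions. It repeatedly chooses an unassigned job and a machine for it, and then observes the size of that job. Its choices may depend on the sizes seen so far and on private random bits. Let $\OPT(J)$ be the least expected cost of a policy. There are finitely many steps and finitely many choices at each step, so backward induction yields an optimal policy. We write $\OPT$ when $J$ is the set of all jobs. We use two basic facts.
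\begin{itemize}
\item[(P1)] $\OPT(J)\le\OPT$ for every set $J$ of jobs, since a policy can simulate the missing jobs with private samples. In particular, $\mu_j\le\OPT\cdot\max_is_i$ for every $j$.
\item[(P2)] The event that a policy places job $j$ on machine $i$ is independent of $X_j$, since it is determined by the other sizes and the random bits.
\end{itemize}
An \emph{online algorithm} knows the speeds and $q$. The sequence of distributions is fixed in advance, but the algorithm sees the next one only after placing the current job. It is \emph{$\alpha$-competitive} if its expected cost is at most $\alpha\cdot\OPT$ on every instance.

Let $\gamma=q/(q-1)$, with $\gamma=1$ for $q=\infty$. The \emph{capacity} of a set $S$ of machines is
\[
\capa(S)=\Big(\sum_{i\in S}s_i^\gamma\Big)^{1/\gamma}.
\]
For the makespan this is the total speed of $S$. Capacity is monotone and subadditive. If the machines have loads $\ell_i$, then by H\"older's inequality the total size placed on $S$ satisfies
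\begin{equation}\label{eq:holder}
\sum_{i\in S}s_i\ell_i\le\capa(S)\cdot\|(\ell_i)_{i\in S}\|_q .
\end{equation}

Define $\psi(y)=y$ for $y>1$. For $0\le y\le1$, define $\psi(y)=y^q$ if $q<\infty$ and $\psi(y)=0$ if $q=\infty$. Then $\psi$ is nondecreasing and $\psi(y)\le y$. Every nonnegative vector $y$ satisfies
\begin{equation}\label{eq:psi}
\|y\|_q\le1+\sum_j\psi(y_j).
\end{equation}
Indeed, the entries above $1$ have norm at most their sum. The other entries have norm at most $1$ if $q=\infty$. If $q<\infty$, their norm is $t^{1/q}\le1+t$, where $t$ is the sum of their $\psi$-values.

Given a scale $\tau>0$, the \emph{risk} of job $j$ at speed $\sigma$ is
\[
c_j(\sigma)=\E\Big[\psi\Big(\frac{X_j}{\tau\sigma}\Big)\Big].
\]
It is finite and nonincreasing in $\sigma$.

\section{Priced Moving Knife Algorithm}\label{sec:knife}
In this section the scale $\tau$ is fixed, and we show that the algorithm performs well if $\tau\ge2\,\OPT$. We first replace the adaptive benchmark by a fractional assignment with small expected loads and small total risk. For the makespan this step is due to Eberle \textit{et al.}; we include a proof that covers every $q$.

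\begin{lemma}[after \cite{eberle}]\label{lem:restart}
Let $\tau\ge2\,\OPT$ and let $J$ be a set of jobs. There are numbers $x_{ij}\ge0$, with $\sum_ix_{ij}=1$ for each $j\in J$, such that
\[
\|\ell^*\|_q\le1\quad\text{and}\quad\sum_{j\in J}c_j^*\le2,
\qquad\text{where}\quad
\ell_i^*=\sum_{j\in J}\frac{x_{ij}\mu_j}{\tau s_i},\quad c_j^*=\sum_ix_{ij}c_j(s_i).
\]
\end{lemma}
\begin{proof}
Consider the following policy for $J$, which works in epochs. In each epoch it runs an optimal policy for the jobs that are still unassigned, as if all machines were empty. The epoch ends when no job is left, or as soon as the load added during the epoch has norm greater than $\tau$. Let $x_{ij}$ be the probability that job $j$ is placed on machine $i$.

Let $\Lambda_t$ be the norm of the load added in epoch $t$, divided by $\tau$, with $\Lambda_t=0$ if there is no such epoch. Condition on the history at the start of epoch $t$. The unassigned jobs still have their original joint distribution, so by (P1) the conditional expectation of $\Lambda_t$ is at most $1/2$. Another epoch follows only if $\Lambda_t>1$, which has conditional probability at most $1/2$. Thus epoch $t$ occurs with probability at most $2^{1-t}$, and
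\[
\sum_t\E[\Lambda_t]\le1 .
\]
By (P2), $\tau\ell^*$ is the expected load vector of this policy. Jensen's inequality and the triangle inequality give $\|\ell^*\|_q\le\sum_t\E[\Lambda_t]\le1$.

Let $y_j=X_j/(\tau s_i)$, where $i$ is the machine that receives $j$. By (P2), $\sum_jc_j^*=\E[\sum_j\psi(y_j)]$. Fix an epoch $t$, and let $\lambda\tau$ be the norm of the load added in it before its last job. Then $\lambda\le\min\{1,\Lambda_t\}$. Each job of the epoch other than the last has $y_j\le\lambda\le1$. If $q=\infty$, these jobs contribute nothing to $\sum_j\psi(y_j)$. Otherwise they contribute $\sum y_j^q\le\lambda^q\le\Lambda_t$, because $y\mapsto y^q$ is superadditive. The last job contributes $\psi(y_j)\le y_j\le\Lambda_t$. Hence $\sum_jc_j^*\le2\sum_t\E[\Lambda_t]\le2$.
\end{proof}

We now build the layers. For each speed $\sigma$ that occurs among the machines, let $N(\sigma)=\capa(\{i:s_i\ge\sigma\})$. Let $\sigma_1$ be the largest speed. Given $\sigma_k$, let $\sigma_{k+1}$ be the largest occurring speed with
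\[
N(\sigma_{k+1})\ge2N(\sigma_k).
\]
If there is none, we stop and set $K=k$ and $\sigma_{K+1}=0$. With $\sigma_0=\infty$, define
\[
N_k=N(\sigma_k),\qquad P_k=\{i:\sigma_k\le s_i<\sigma_{k-1}\},\qquad F_k=\{i:s_i>\sigma_{k+1}\}.
\]
The sets $P_1,\ldots,P_K$ are the \emph{layers}. The algorithm never uses a machine slower than $\sigma_K$. The sets $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_K=[m]$ appear only in the analysis: $F_k$ is the fast side of the cut made at the slowest speed of layer $k+1$.

\begin{lemma}\label{lem:layers}
We have $K\le1+\log_2m$. Moreover, for every $k\in[K]$,
\[
N_k\ge2^{k-1}\sigma_1,\qquad\capa(P_k)\ge N_k/2,\qquad\capa(F_k)<2N_k .
\]
\end{lemma}
\begin{proof}
The first inequality follows from $N_1\ge\sigma_1$ and $N_{k+1}\ge2N_k$. Together with $N_K\le m\sigma_1$, it gives the bound on $K$. Next, $\capa(P_1)=N_1$, and for $k>1$ subadditivity gives $\capa(P_k)\ge N_k-N_{k-1}\ge N_k/2$. Finally, let $\sigma$ be the smallest speed in $F_k$. Then $\capa(F_k)=N(\sigma)$ and $\sigma>\sigma_{k+1}$. The choice of $\sigma_{k+1}$, or the stopping condition if $k=K$, gives $N(\sigma)<2N_k$.
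\end{proof}

The algorithm uses two parameters and a \emph{price function}:
\[
r=\min\{q,\,1+\log_2K\},\qquad M=\frac{18\,r}{1+\ln r},\qquad\pi(t)=\frac{2r}{M}\Big(\frac tM\Big)^{r-1}.
\]
The function $r/(1+\ln r)$ is nondecreasing for $r\ge1$, so $M\ge18$. The price $\pi$ is nondecreasing, and it is the derivative of $2(t/M)^r$. The \emph{volume} of job $j$ in layer $k$ is
\[
u_{jk}=\frac{\mu_j}{\tau N_k}.
\]
We keep a counter $L_k$ for the volume sent to layer $k$, a counter $R$ for the total risk taken, and the realized total size $W_i$ on each machine. The counter $L_k$ starts at $2^{-k}$ rather than at zero. Algorithm~\ref{alg:knife} gives the details.

\begin{algorithm}[t]
\caption{Priced moving knife with scale $\tau$}\label{alg:knife}
\begin{algorithmic}[1]
\STATE $L_k\leftarrow2^{-k}$ for $k\in[K]$;\quad $R\leftarrow0$;\quad $W_i\leftarrow0$ for $i\in[m]$
\FOR{each arriving job $j$}
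\STATE $k\leftarrow1$
\WHILE{$k<K$ and $c_j(\sigma_{k+1})\le\pi(L_k)\,u_{jk}$}
\STATE $k\leftarrow k+1$
\ENDWHILE
\STATE $L_k\leftarrow L_k+u_{jk}$;\quad $R\leftarrow R+c_j(\sigma_k)$
\STATE Place $j$ on a machine $i\in P_k$ that minimizes $W_i/s_i^\gamma$
\STATE Observe $X_j$ and set $W_i\leftarrow W_i+X_j$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $k(j)$ be the layer at which the knife stops for job $j$. The layers $k(j)$ and the counters $L=(L_1,\ldots,L_K)$ and $R$ depend only on the distributions, so they are not random. Borrowing a term from~\cite{seddighin}, we call the following two conditions the \emph{safety measures}:
\begin{itemize}
\item $\|L\|_r\le2M$;
\item $R\le M$.
\end{itemize}
The first controls the expected work in the layers, and the second controls the damage done by individual jobs. Lemmas~\ref{lem:cut} and~\ref{lem:safe} show that both hold when $\tau\ge2\,\OPT$. Lemma~\ref{lem:cost} then turns them into a bound on the expected cost.

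Suppose that $\tau\ge2\,\OPT$, and that the algorithm processes a subsequence $J$ of the jobs, starting from the initial counters. Fix the numbers $x_{ij}$ that Lemma~\ref{lem:restart} provides for $J$, and define
\[
f_{jk}=\sum_{i\in F_k}x_{ij}\quad(0\le k\le K),\qquad U_k=\sum_{j\in J}f_{jk}u_{jk}\quad(1\le k\le K).
\]
Thus $f_{jk}$ is the fraction of job $j$ that the benchmark puts on the fast side of cut $k$. We have $f_{j0}=0$ and $f_{jK}=1$. The next lemma bounds the volume on the fast side and the risk on the slow side.

\begin{lemma}\label{lem:cut}
We have $\|U\|_r\le8$. Moreover, for every $j\in J$ and $0\le k<K$,
\begin{equation}\label{eq:slow}
(1-f_{jk})\,c_j(\sigma_{k+1})\le c_j^* .
\end{equation}
\end{lemma}
\begin{proof}
A machine $i\notin F_k$ has $s_i\le\sigma_{k+1}$, and hence $c_j(s_i)\ge c_j(\sigma_{k+1})$. This proves~\eqref{eq:slow}.

For $h\in[K]$, let $b_h$ be the $\ell_q$ norm of $\ell^*$ restricted to $F_h\setminus F_{h-1}$, and let $b_h=0$ for $h\le0$. Then $\|b\|_q=\|\ell^*\|_q\le1$, and
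\begin{align*}
U_k&=\frac1{N_k}\sum_{i\in F_k}s_i\ell_i^*\\
&\le\sum_{h=1}^k\frac{2N_h}{N_k}\,b_h&&\text{by \eqref{eq:holder} and Lemma~\ref{lem:layers}}\\
&\le2\sum_{a\ge0}2^{-a}\,b_{k-a}&&\text{since }N_{h+1}\ge2N_h .
\end{align*}
Each shift of $b$ has $\ell_q$ norm at most $1$, so $\|U\|_q\le4$. If $r=q$, we are done. Otherwise $r=1+\log_2K$, and $\|U\|_r\le K^{1/r}\|U\|_\infty\le2\cdot4$.
\end{proof}

\begin{lemma}\label{lem:safe}
If $\tau\ge2\,\OPT$, then both safety measures hold after Algorithm~\ref{alg:knife} processes any subsequence $J$ of the jobs.
\end{lemma}
\begin{proof}
Let $L$ and $R$ denote the final counters, and let $L_k^j\le L_k$ be the value of counter $k$ when job $j$ arrives. For a job $j$ with $k(j)=k$, the stopping rule gives
\begin{align}
c_j(\sigma_{k+1})&>\pi(L_k^j)\,u_{jk}&&\text{if }k<K,\label{eq:stop}\\
c_j(\sigma_k)&\le\pi(L_{k-1})\,u_{j,k-1}&&\text{if }k>1.\label{eq:move}
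\end{align}
In~\eqref{eq:move} we also used that $\pi$ is nondecreasing.

\paragraph{The first safety measure.}
For a job $j$ with $k(j)=k$, let $g_j=(1-f_{jk})u_{jk}$. This is the part of its volume that the benchmark puts on the slow side of cut $k$. Let $G_k=\sum_{j:k(j)=k}g_j$. Then $G_K=0$, and
\begin{equation}\label{eq:split}
L_k\le2^{-k}+U_k+G_k\qquad\text{for all }k\in[K].
\end{equation}
Fix $k<K$ and a job $j$ with $k(j)=k$. By~\eqref{eq:slow} and~\eqref{eq:stop},
\[
c_j^*\ge\pi(L_k^j)\,g_j .
\]
By (P1) we have $\mu_j\le\tau\sigma_1/2$, so Lemma~\ref{lem:layers} gives $g_j\le u_{jk}\le2^{-k}$. Therefore
\[
L_k^j=2^{-k}+\sum_{j'<j:\,k(j')=k}u_{j'k}\ \ge\sum_{j'\le j:\,k(j')=k}g_{j'} .
\]
Since $\pi$ is nondecreasing, the terms $\pi(L_k^j)g_j$ dominate an upper Riemann sum of $\pi$ on $[0,G_k]$. Hence
\[
\sum_{j:k(j)=k}c_j^*\ \ge\int_0^{G_k}\pi(t)\,dt=2\Big(\frac{G_k}M\Big)^r .
\]
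Summing over $k$ and using $\sum_jc_j^*\le2$ gives $\|G\|_r\le M$. By~\eqref{eq:split} and Lemma~\ref{lem:cut},
\begin{equation}\label{eq:sharp}
\|L\|_r\le1+8+M=M+9\le2M .
\end{equation}

\paragraph{The second safety measure.}
If $k(j)=1$, then $c_j(\sigma_1)\le c_j^*$ by~\eqref{eq:slow}. If $k(j)=k>1$, we split the job at cut $k-1$ and apply~\eqref{eq:slow} and~\eqref{eq:move}:
\[
c_j(\sigma_k)=(1-f_{j,k-1})\,c_j(\sigma_k)+f_{j,k-1}\,c_j(\sigma_k)\le c_j^*+\pi(L_{k-1})\,f_{j,k-1}\,u_{j,k-1}.
\]
Summing over all jobs gives
\begin{align*}
R&\le2+\sum_{k=1}^K\pi(L_k)\,U_k\\
&\le2+\frac{2r}M\Big(\frac{\|L\|_r}M\Big)^{r-1}\|U\|_r&&\text{by H\"older's inequality}\\
&\le2+\frac{16r}M\Big(1+\frac9M\Big)^{r-1}&&\text{by \eqref{eq:sharp} and Lemma~\ref{lem:cut}}\\
&\le2+\frac{16r}M\,e^{9r/M}.
\end{align*}
Put $z=1+\ln r$, so that $r=e^{z-1}$ and $r/M=z/18$. Then $R\le2+ze^{z/2}$. The function $z^2e^{-z/2}$ is maximized over $z\ge0$ at $z=4$, so
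\[
ze^{z/2}=\frac rz\cdot z^2e^{1-z/2}\le\frac{16}e\cdot\frac rz<\frac M3 .
\]
As $M\ge18$, we conclude that $R\le2+M/3\le M$.
\end{proof}

The gain over a logarithmic bound comes from~\eqref{eq:sharp}. The norm of $L$ exceeds $M$ only by an additive constant, so raising $\|L\|_r/M$ to the power $r-1$ costs only a factor $e^{O(r/M)}$. This is affordable already for $M$ of order $r/\log r$.

It remains to pass from the counters to the realized loads. This step makes no assumption on $\tau$.

\begin{lemma}\label{lem:cost}
Suppose that both safety measures hold after Algorithm~\ref{alg:knife} processes a fixed subsequence $J$ with scale $\tau$. Then the load vector created by $J$ has expected $\ell_q$ norm at most $12M\tau$.
\end{lemma}
\begin{proof}
Let $\ell$ be this load vector, and let $Y_j=X_j/(\tau\sigma_{k(j)})$. Since the layers $k(j)$ are not random, the $Y_j$ are independent and
\begin{equation}\label{eq:risk}
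\E\Big[\sum_j\psi(Y_j)\Big]=R\le M .
\end{equation}
Let $V_k$ be the total realized size sent to layer $k$. Consider a machine $i\in P_k$ that receives a job, and let $j$ be its last job. Just before $j$ was placed, $W_i/s_i^\gamma$ was minimal in $P_k$, and so it was at most $V_k/\capa(P_k)^\gamma$. Since $s_i\ge\sigma_k$,
\[
\ell_i\le\frac{s_i^{\gamma-1}\,V_k}{\capa(P_k)^\gamma}+\tau Y_j .
\]
The vector $(s_i^{\gamma-1})_{i\in P_k}$ has $\ell_q$ norm $\capa(P_k)^{\gamma-1}$, and different machines have different last jobs. Using $\capa(P_k)\ge N_k/2$, we obtain
\begin{equation}\label{eq:greedy}
\frac{\|\ell\|_q}\tau\le2\,\Big\|\Big(\frac{V_k}{\tau N_k}\Big)_{k\in[K]}\Big\|_q+\|Y\|_q .
\end{equation}
By~\eqref{eq:psi} and~\eqref{eq:risk}, we have $\E\|Y\|_q\le1+M$.

For the other term, note that $\sigma_k/N_k\le2^{1-k}\le1$ by Lemma~\ref{lem:layers}. Thus
\begin{equation}\label{eq:trunc}
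\frac{V_k}{\tau N_k}\le Z_k+\sum_{j:k(j)=k}\psi(Y_j),
\qquad\text{where}\quad
Z_k=\frac{\sigma_k}{N_k}\sum_{j:k(j)=k}Y_j\,\ind[Y_j\le1].
\end{equation}
The variable $Z_k$ is a sum of independent terms in $[0,2^{1-k}]$, and $\E Z_k\le L_k\le2M$. Its variance is therefore at most $2^{1-k}\cdot2M$. Since $r\le q$ and $M\ge18$,
\[
\E\|Z\|_q\le\|L\|_r+\sum_k\E|Z_k-\E Z_k|\le2M+\sqrt{2M}\sum_{k\ge1}2^{(1-k)/2}\le2M+5\sqrt M\le4M .
\]
Combining this with~\eqref{eq:risk}, \eqref{eq:greedy}, and~\eqref{eq:trunc} gives
\[
\E\|\ell\|_q/\tau\le2(4M+M)+1+M\le12M.\qedhere
\]
\end{proof}

\begin{corollary}[of Lemmas~\ref{lem:safe} and~\ref{lem:cost}]
If $\tau\ge2\,\OPT$, then Algorithm~\ref{alg:knife} has expected cost at most $12M\tau$.
\end{corollary}

\section{Online Implementation of the Priced Moving Knife}\label{sec:online}
An online algorithm does not know $\OPT$. It can, however, test the safety measures, and by Lemma~\ref{lem:safe} a violation certifies that $\tau<2\,\OPT$.

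We run Algorithm~\ref{alg:knife} in phases, starting with $\tau=\mu_1/\sigma_1$. When a job arrives, we move the knife and compute the values that $L$ and $R$ would take. If both safety measures would hold, we update the counters and place the job. Otherwise we begin a new phase: we double $\tau$, reset $L$, $R$, and $W$ to their initial values, and try the same job again.

\begin{theorem}\label{thm:upper}
There is a deterministic online algorithm for the expected $\ell_q$ norm with competitive ratio at most $96M=O(r/(1+\ln r))$, where $r=\min\{q,1+\log_2K\}$ and $K\le1+\log_2m$ is the number of layers.
\end{theorem}
\begin{proof}
The initial scale is at most $\OPT$ by (P1). Lemma~\ref{lem:safe}, applied to the jobs of the current phase together with the arriving job, shows that the scale is doubled only while it is below $2\,\OPT$. Hence every job is placed after finitely many attempts, and every scale used is below $4\,\OPT$. The scales form a geometric sequence with ratio $2$, so their sum is below $8\,\OPT$.

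The tests depend only on the distributions. Each phase therefore places a fixed, possibly empty, subsequence of the jobs, after which the safety measures hold. By Lemma~\ref{lem:cost}, a phase with scale $\tau$ adds a load vector of expected norm at most $12M\tau$. The triangle inequality bounds the expected cost by $12M\cdot8\,\OPT$.
\end{proof}

\paragraph{Time complexity.}
The layers are found by sorting the speeds. An attempt to place a job evaluates its mean and at most $K$ risks, and takes $O(\log m)$ further operations if each layer is stored in a heap. Starting a phase takes $O(m)$ operations. Since $\OPT\le\sum_j\mu_j/\sigma_1$, there are at most $3+\log_2(\sum_j\mu_j/\mu_1)$ phases. For explicitly given finite distributions, the algorithm thus uses polynomially many arithmetic operations, counting a power or a logarithm as one operation.

\section{Lower-Bound Analysis}\label{sec:lower}
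We now show that Theorem~\ref{thm:upper} is optimal up to a constant factor. Fix an integer $T\ge3$ with
\begin{equation}\label{eq:T}
2T\log_2T\le\min\{q,\ \log_2\log_2m\},
\end{equation}
and let $H=T^{2T-2}$. We construct $H$ instances on the same machines. Each has a fixed assignment of constant expected cost, while every online algorithm pays $\Omega(T)$ on one of them.

\paragraph{The machines.}
For $k\in[H+1]$, \emph{group} $k$ consists of $m_k=T^{4k}$ machines of speed $v_k=T^{-k}$. The groups contain at most $T^{4H+5}$ machines in total. This is at most $m$, because
\[
(4H+5)\log_2T\le5H\log_2T\le HT^2=T^{2T}\le\log_2m .
\]
Any remaining machines have speed $v_{H+1}$ and belong to no group.

Let $C_k=m_k^{1/\gamma}v_k$ be the capacity of group $k$. Spreading a total size $V$ evenly over group $k$ creates a load vector of norm exactly $V/C_k$. By~\eqref{eq:T} we have $q\ge2$, so $1/\gamma\ge1/2$. Consequently,
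\begin{equation}\label{eq:caps}
C_{k+1}\ge TC_k\quad\text{and}\quad\capa(\{i:s_i\ge v_k\})\le\sum_{h\le k}C_h\le2C_k\qquad\text{for }k\in[H].
\end{equation}

\paragraph{The jobs.}
There is one instance for each \emph{target} $k^*\in[H]$. For $t\in[T]$, let $H_t=T^{2(T-t)}$. Split $[H]$ into consecutive blocks of length $H_t$, and let $S_t$ be the block containing $k^*$. Then
\[
[H]=S_1\supset S_2\supset\dots\supset S_T=\{k^*\}.
\]
The jobs arrive in $T$ rounds. In round $t$, for each $k\in S_t$ in increasing order, a \emph{batch} of $m_{k+1}$ jobs of \emph{type} $k$ arrives. Each job $j$ of this batch has size
\[
X_j=\frac{C_k}{m_{k+1}}+v_kB_j,\qquad\text{where }B_j\in\{0,1\}\text{ and }\Pr[B_j=1]=\frac1{H_t\,m_{k+1}},
\]
independently of all other jobs. We call the first term the \emph{base size}, and say that the job \emph{spikes} if $B_j=1$. A batch of type $k$ in round $t$ has total base size $C_k$, and its expected number of spikes is $1/H_t$. Each round therefore has one spike in expectation.

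\begin{lemma}\label{lem:bench}
For every target, there is a fixed assignment with expected cost at most $8$.
\end{lemma}
\begin{proof}
For each type $k$, spread its last batch evenly over group $k$, and spread each of its earlier batches evenly over group $k+1$. This is possible because $m_k$ divides $m_{k+1}$. We split the load vector into three parts.

\emph{Base sizes.} Group $k$ receives at most one batch of type $k$ and at most $T-1$ batches of type $k-1$. By~\eqref{eq:caps}, their total base size is at most $2C_k$, and it is spread evenly. This part has norm at most $2(H+1)^{1/q}\le4$, since $H+1\le T^{2T}\le2^q$.

\emph{Spikes in earlier batches.} Each such spike adds $v_k/v_{k+1}=T$ to one load. A batch of round $t<T$ is not the last of its type exactly when its type lies in $S_{t+1}$. The expected number of these spikes is thus $\sum_{t<T}H_{t+1}/H_t=(T-1)/T^2$. Hence this part has expected $\ell_1$ norm at most $1$.

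\emph{Spikes in last batches.} Each such spike adds $1$ to one load. Let $Q_i$ be their number on machine $i$. Then
\[
Q_i\le\ind[Q_i\ge1]+\binom{Q_i}2 .
\]
If $q=\infty$, the vector of indicators has norm at most $1$. Otherwise its norm is at most $(\sum_iQ_i)^{1/q}$, whose expectation is at most $T^{1/q}\le2$ by Jensen's inequality. A machine $i$ of group $k$ has $\E Q_i\le1/m_k$, so independence gives $\E\binom{Q_i}2\le1/(2m_k^2)$. Summing over all machines gives at most $\sum_k1/(2m_k)\le1$. This part therefore has expected norm at most $3$.

The three bounds add up to $8$.
\end{proof}

\begin{lemma}\label{lem:alg}
If the target is chosen uniformly from $[H]$, then every randomized online algorithm has expected cost at least $(T-1)/2$.
\end{lemma}
\begin{proof}
Expectations are taken over the target, the sizes, and the algorithm's random bits. Call a job of type $k$ \emph{exposed} if the algorithm places it on a machine slower than $v_k$. Call it \emph{counted} if it is exposed and no earlier exposed job has spiked. Let $D_{tk}$ be the number of counted jobs of type $k$ in round $t$, with $D_{tk}=0$ if $k\notin S_t$.

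By definition, at most one counted job spikes. Whether a job is counted is decided before its size is revealed. Computing the expected number of counted jobs that spike, we get
\begin{equation}\label{eq:one}
\sum_{t=1}^T\sum_{k=1}^H\frac{\E[D_{tk}]}{H_t\,m_{k+1}}\le1 .
\end{equation}

The first $t$ rounds are the same for all targets in one block of length $H_t$. So, conditional on $S_t$, on the sizes in these rounds, and on the random bits, the target is uniform on $S_t$. This information determines $D_{tk}$, and hence
\[
\E\big[D_{tk}\cdot\ind[k^*=k]\big]=\frac{\E[D_{tk}]}{H_t}.
\]
Define $\Delta=\sum_tD_{tk^*}/m_{k^*+1}$, the number of counted jobs of the target type, measured in batches. The last identity shows that $\E[\Delta]$ equals the left side of~\eqref{eq:one}. Thus $\E[\Delta]\le1$.

We claim that the cost is at least $(T-\Delta)/2$ in every outcome.

\smallskip
\noindent\textbf{Case 1: some exposed job spikes.}
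If its type is $k$, then it has size at least $v_k$ and lies on a machine of speed at most $v_k/T$. The cost is at least $T$.

\smallskip
\noindent\textbf{Case 2: no exposed job spikes.}
Then every exposed job is counted. There are $T$ batches of type $k^*$, so the jobs of this type that are not exposed have total base size $(T-\Delta)C_{k^*}$. They all lie on machines of speed at least $v_{k^*}$. By~\eqref{eq:holder} and~\eqref{eq:caps}, the cost is at least $(T-\Delta)/2$.

\smallskip
Taking expectations proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
If an integer $T\ge3$ satisfies~\eqref{eq:T}, then every randomized online algorithm for the expected $\ell_q$ norm on $m$ related machines has competitive ratio at least $(T-1)/16$. This holds even if every size takes only two values and the benchmark is the best fixed assignment.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:alg}, there is a target for which the algorithm has expected cost at least $(T-1)/2$. By Lemma~\ref{lem:bench}, that instance has a fixed assignment of expected cost at most $8$.
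\end{proof}

For the makespan, the hard jobs do not even have large variance. A job of type $k$ has mean at least $C_k/m_{k+1}=v_k/T^4$ and variance at most $v_k^2/m_{k+1}\le v_k^2/T^8$. So its standard deviation is at most its mean.

We can now combine the two bounds.

\begin{theorem}\label{thm:main}
Let $m\ge4$, $1\le q\le\infty$, and $\kappa=\min\{q,\log_2\log_2m\}$. The optimal competitive ratio for the expected $\ell_q$ norm on $m$ related machines is $\Theta(\kappa/(1+\ln\kappa))$, for both deterministic and randomized algorithms. The hidden constants are absolute.
\end{theorem}
\begin{proof}
For $q=1$ the ratio is $1$, so let $q>1$. Since $m\ge4$, we have $1+\log_2(1+\log_2m)\le3\log_2\log_2m$. Hence $r\le3\kappa$ in Theorem~\ref{thm:upper}, and the upper bound follows from the monotonicity of $r/(1+\ln r)$.

Every online algorithm is a policy, so its ratio is at least $1$. This gives the lower bound when $\kappa<10$. Otherwise, let $T$ be the largest integer with $2T\log_2T\le\kappa$. Then $T\ge3$ and $T+1\le\kappa$. By maximality, $T+1>\kappa/(2\log_2\kappa)$, and Theorem~\ref{thm:lower} gives the claim.
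\end{proof}

The same proofs determine the dependence on the number of different speeds.

\begin{corollary}
For instances with at most $d$ distinct speeds and any number of machines, the optimal competitive ratio for the expected makespan is $\Theta(\log d/\log\log d)$ as $d\to\infty$.
\end{corollary}
\begin{proof}
The speeds $\sigma_1,\ldots,\sigma_K$ are distinct, so $K\le d$ in Theorem~\ref{thm:upper}. The instances of Theorem~\ref{thm:lower} have $H+1\le T^{2T}$ distinct speeds. For the lower bound, take the largest $T$ with $T^{2T}\le d$, and take $m$ large enough for~\eqref{eq:T}.
\end{proof}

\section{Conclusion}
The optimal competitive ratio for the expected makespan of stochastic jobs on related machines is $\Theta(\log\log m/\log\log\log m)$. It is attained by a layered moving knife in which each layer weighs its own price against the risk of passing a job on. The same algorithm is optimal up to a constant factor for every $\ell_q$ norm. We did not try to optimize the constants.

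Two questions seem natural. Our hard instance depends on the order of the rounds, so a constant ratio may be possible when the jobs arrive in random order. One can also forbid both the algorithm and the benchmark from observing sizes. Theorem~\ref{thm:lower} still applies in that model, but our algorithm does not, and we do not know the optimal ratio there.

\section*{Use of AI}
The results and text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\small
\bibitem{aspnes} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{Journal of the ACM}, 44(3):486--504, 1997.

\bibitem{awerbuch} B.~Awerbuch, Y.~Azar, E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem{anr} Y.~Azar, J.~Naor, and R.~Rom. The competitiveness of on-line assignments. \emph{Journal of Algorithms}, 18(2):221--237, 1995.

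\bibitem{bfn} A.~Bar-Noy, A.~Freund, and J.~Naor. On-line load balancing in a hierarchical server topology. \emph{SIAM Journal on Computing}, 31(2):527--549, 2001.

\bibitem{bck} P.~Berman, M.~Charikar, and M.~Karpinski. On-line load balancing for related machines. \emph{Journal of Algorithms}, 35(1):108--121, 2000.

\bibitem{chenxiao} T.~Chen and J.~Xiao. Improved bounds for online makespan scheduling on related machines. arXiv:2611.38415, 2026.

\bibitem{eberle} F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley, and R.~Zhou. Configuration balancing for stochastic requests. In \emph{IPCO}, 2023. Full version in \emph{Mathematical Programming}.

\bibitem{graham} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{gkns} A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen. Stochastic load balancing on unrelated machines. \emph{Mathematics of Operations Research}, 46(1):115--133, 2021.

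\bibitem{is} S.~Ibrahimpur and C.~Swamy. Approximation algorithms for stochastic minimum-norm combinatorial optimization. In \emph{FOCS}, 2020.

\bibitem{im} S.~Im, N.~Kell, D.~Panigrahi, and M.~Shadloo. Online load balancing on related machines. In \emph{STOC}, 2018.

\bibitem{krt} J.~Kleinberg, Y.~Rabani, and \'E.~Tardos. Allocating bandwidth for bursty connections. \emph{SIAM Journal on Computing}, 30(1):191--217, 2000.

\bibitem{lwx} B.~Li, F.~Wang, and S.~Xing. Constant weighted maximin share approximations for chores. arXiv:2510.06581, 2025.

\bibitem{molinaro} M.~Molinaro. Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method. In \emph{SODA}, 2019.

\bibitem{seddighin} M.~Seddighin and S.~Seddighin. Improved weighted maximin share guarantees for indivisible chores. arXiv:2510.10698, 2025.
\end{thebibliography}
\end{document}
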